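\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal C}
\newcommand{\WW}{\mathcal W}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Teich}{\mathcal T}
\newcommand{\EL}{\mathcal{EL}}
\newcommand{\mm}{\mathbf m}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title[Local connectivity at quasiconformally rigid points]{A short proof of local connectivity at quasiconformally rigid points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brock, Bromberg, Canary, Lecuire and Minsky showed that, when $M$ has incompressible boundary, every quasiconformally rigid point of the deformation space $AH(M)$ is a point of local connectivity at which no self-bumping occurs. We give a shorter proof. A countability argument replaces their compactness theorem and their identification of the limit, and the required paths in Teichm\"uller space come from Fenchel--Nielsen twists ordered by intersection number.
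\end{abstract}

\maketitle

\section{Introduction}

The marked hyperbolic 3-manifolds with the homotopy type of a compact 3-manifold $M$ form a space $AH(M)$. Its points are classified by their ending invariants, but the classification does not describe its topology, and $AH(M)$ need not even be locally connected. The purpose of this paper is to give a short proof of the following theorem of Brock, Bromberg, Canary, Lecuire and Minsky \cite{BBCLM}.

\begin{theorem}\label{main}
Let $M$ be a compact, orientable, hyperbolizable 3-manifold with incompressible boundary. Then $AH(M)$ is locally connected at each of its quasiconformally rigid points.
\end{theorem}

Here a point is \emph{quasiconformally rigid} if its conformal boundary is a union, possibly empty, of thrice-punctured spheres.

We also recover their stronger result about the interior of $AH(M)$. A component of the interior is said to \emph{self-bump} at $\tau$ if it meets all sufficiently small neighborhoods of $\tau$ in disconnected sets.

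\begin{theorem}\label{noselfbump}
Let $M$ be as in Theorem \ref{main}. Every quasiconformally rigid $\tau\in AH(M)$ has arbitrarily small open neighborhoods whose intersection with $\inte(AH(M))$ is connected. In particular, there is no self-bumping at $\tau$.
\end{theorem}

\subsection*{History and earlier work}

Anderson and Canary \cite{AC} found the first components of $\inte(AH(M))$ which \emph{bump}, meaning that their closures meet. Self-bumping was found by McMullen \cite{McM} and Bromberg--Holt \cite{BH}, and the failure of local connectivity for surface groups by Bromberg \cite{Bro} and Magid \cite{Mag}. In the positive direction, Brock, Bromberg, Canary and Minsky \cite{BBCM} excluded bumping at quasiconformally rigid points, and proved the theorems above for acylindrical manifolds and for products $S\times I$. Related results for surface groups are due to Ito \cite{Ito} and Ohshika \cite{Ohs}.

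The proof of the general case in \cite{BBCLM} has three parts. The first describes a neighborhood system for $\tau$. It uses a version of Lecuire's compactness theorem \cite{Lec}, proved with $\mathbb R$-trees, and then the Covering Theorem and Johannson's theory to identify the limits. The second bounds the skinning map near $\tau$, so that the Length Bound Theorem of \cite{ELC2} can detect membership in these neighborhoods. The third joins nearby points, using the analysis of Fenchel--Nielsen coordinates and subsurface projections in \cite[Sections 5 and 6]{BBCM}.

The proof given here omits the first two parts and replaces that analysis by three elementary lemmas. Beyond classical material we quote five results, all of which are also used in \cite{BBCLM}: the Ending Lamination Theorem, the Density Theorem, the absence of bumping, and two theorems on convergent sequences of surface groups. These are deep, and we do not simplify their proofs. No result of \cite{BBCLM} is used.

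\subsection*{Sketch of proof}

Near $\tau$, the interior of $AH(M)$ is parameterized by the Teichm\"uller space of the boundary. When a sequence of interior points converges to $\tau$, its conformal boundaries satisfy certain conditions on lengths and subsurface projections. We say that a sequence in Teichm\"uller space is \emph{aimed at} $\tau$ if it satisfies these conditions. We join two such sequences by paths which are again aimed at $\tau$, and then show that the paths shrink to $\tau$. The plan of joining two sequences and examining the accumulation points of the paths, and the quantities used to control them, come from \cite{BBCM}.

\subsubsection*{Counting limits}
Suppose that the paths do not shrink to $\tau$. Then they cross every small sphere about $\tau$. These spheres are compact, so the paths have uncountably many accumulation points near $\tau$. On the other hand, a count of cusps shows that each of these points is determined by a multicurve, and there are only countably many multicurves. We therefore need no convergence criterion, and we never have to decide which multicurve occurs.

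\subsubsection*{Twisting in the right order}
The curves which are parabolic for $\tau$ may be long on the conformal boundary. Such a curve $\alpha$ can be short in the 3-manifold because of a large projection to a subsurface $Y$ with $\alpha\subset\partial Y$, and a deformation along another of the curves may destroy that projection. In \cite[Lemma 6.1]{BBCM} the curves are twisted and shrunk in an order derived from a partial order on subsurfaces. We order them by their intersection numbers with a shortest pants decomposition. By the pigeonhole principle, no curve preceding $\alpha$ can then cut $Y$. We also finish all twisting before changing any length, so that the hyperbolic metric on $Y$ is unchanged for as long as $Y$ is needed.

\section{Background}

\subsection{Deformation spaces and ending invariants}

Let $M$ be as in Theorem \ref{main}, with a chosen orientation, and let $\Sigma$ be the union of the non-toroidal components of $\partial M$. We assume that $\Sigma\neq\emptyset$. Otherwise there is nothing to prove: either $M$ is a thickened torus and no point is quasiconformally rigid, or $AH(M)$ is finite by Mostow--Prasad rigidity.

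The points of $AH(M)$ are the conjugacy classes of discrete faithful representations $\rho:\pi_1(M)\to\mathrm{PSL}(2,\mathbb C)$. They form a closed subset of the variety of characters which are parabolic on the boundary tori, and the interior is taken in this variety. In particular, $AH(M)$ is metrizable and locally compact.

Let $M_\rho$ be a relative compact core for $N_\rho=\mathbb H^3/\rho(\pi_1(M))$. We write $AH_0(M)$ for the set of $\rho$ induced by an orientation-preserving homeomorphism $M\to M_\rho$, and for each such $\rho$ we fix one. Any given $\tau$ lies in $AH_0(M)$ once $M$ is replaced by $M_\tau$.

For $\rho\in AH_0(M)$, the rank one cusps of $N_\rho$ determine a multicurve $p_\rho$ on $\Sigma$. Its components correspond bijectively to the conjugacy classes of maximal abelian subgroups of $\pi_1(M)$ which are cyclic and have parabolic image. Each component $W$ of $\Sigma-p_\rho$ carries either a conformal structure of finite type, coming from the conformal boundary, or an ending lamination, which belongs to the space $\EL(W)$ of minimal filling laminations on $W$. Together with $p_\rho$, these data form the \emph{ending invariant} $\nu(\rho)$; see \cite{Bon} and \cite[Section 2]{ELC1}. A pair of pants carries no ending lamination and only one conformal structure.

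\begin{theorem}[Ending Lamination Theorem \cite{ELC1,ELC2}]\label{ELT}
Two points of $AH_0(M)$ with the same ending invariant are equal.
\end{theorem}

If $S$ is a component of $\Sigma$, then $\rho|_{\pi_1(S)}$ lies in $AH(S)=AH(S\times I)$ and has a top and a bottom ending invariant. The end of $N_\rho$ facing $S$ lifts to the corresponding cover. We orient $S$ so that it lifts to the top end. The top invariant of $\rho|_{\pi_1(S)}$ is then $\nu(\rho)|_S$ for every $\rho\in AH_0(M)$.

\subsection{Topology of deformation spaces}

By the quasiconformal deformation theory of Ahlfors, Bers, Kra, Marden, Maskit and Sullivan (see \cite[Chapter 7]{CM}), the set $B=AH_0(M)\cap\inte(AH(M))$ is open, and there is a homeomorphism
$$Q:\Teich(\Sigma)\to B\qquad\text{with}\qquad \nu(Q(X))=X.$$
We need two further facts.

\begin{theorem}[Density Theorem \cite{ELC2}]\label{density}
The interior of $AH(M)$ is dense in $AH(M)$.
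\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2 and Proposition 3.2]{BBCM}}]\label{nobump}
If $\tau\in AH_0(M)$ is quasiconformally rigid, then $AH_0(M)$ is a neighborhood of $\tau$ in $AH(M)$.
\end{theorem}

\subsection{Subsurface projections}

A \emph{domain} is a connected essential subsurface $Y\subseteq\Sigma$ which is neither an annulus nor a pair of pants. Given $X\in\Teich(\Sigma)$, we realize curves as geodesics, and we realize $Y$ as a component of the complement of the geodesics homotopic to $\partial Y$. A curve \emph{cuts} $Y$ if it meets this open set.

The vertices of the curve graph $\CC(Y)$ are the essential non-peripheral simple closed curves in $Y$. Two are adjacent if they are disjoint or, in a one-holed torus or four-holed sphere, if they meet minimally. This graph is Gromov hyperbolic \cite{MM1}, with boundary $\EL(Y)$ \cite{Kla,Ham}.

An essential simple arc $a$ in $Y$, together with the boundary components on which it ends, spans a pair of pants. The projection $\pi_Y(a)\subset\CC(Y)$ consists of the cuffs of this pair of pants which are non-peripheral in $Y$. A vertex of $\CC(Y)$ projects to itself, and a system of curves is projected by projecting each component of the intersection of each curve with $Y$. We write $d_Y(\cdot,\cdot)$ for the diameter of the union of two projections. We use the following standard fact (see \cite[Lemma 2.1]{MM1} and \cite[Section 2]{MM2}): for arcs or curves $a$ and $b$ in $Y$,
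\begin{equation}\label{intersection}
d_Y(a,b)\ \text{is bounded in terms of the intersection number}\ i(a,b).
\end{equation}
In particular, the projection of a multicurve has uniformly bounded diameter.

For each $X\in\Teich(\Sigma)$, choose a shortest pants decomposition $\Gamma_X$. Its length is at most a constant $L_0=L_0(\Sigma)$, by a theorem of Bers (see \cite[Chapter 5]{Bus}). It cuts every domain, and we set $\pi_Y(X)=\pi_Y(\Gamma_X)$.

Fix a pants decomposition $P$ of $\Sigma$ and Fenchel--Nielsen coordinates $(\ell_\alpha,t_\alpha)_{\alpha\in P}$, scaled so that a Dehn twist about $\alpha$ changes $t_\alpha$ by $1$. Add transversals to $P$ to obtain a complete marking $\mu$, and add shortest transversals to $\Gamma_X$ to obtain a short marking of $X$. For $\alpha\in P$, let $d_\alpha(X,\mu)$ be the distance between these markings in the arc graph of the annular cover associated to $\alpha$ \cite[Section 2]{MM2}. It is well known that, with an error independent of $X$,
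\begin{equation}\label{annulus}
d_\alpha(X,\mu)=|t_\alpha(X)|+O(1).
\end{equation}
Indeed, measure winding in the annular cover against a geodesic orthogonal to $\alpha$. The transversal of $\mu$ winds $|t_\alpha(X)|+O(1)$ times, by \cite[Lemma 3.5]{Min}, while the short marking winds a bounded number of times. If $\alpha\in\Gamma_X$, this is because its transversal is shortest (see \cite[Lemma 4.4]{CRS}). Otherwise it is because the curves of $\Gamma_X$ have collars of definite width, whereas successive turns of a geodesic winding many times about $\alpha$ come close together.

\subsection{Limits of Kleinian surface groups}

For $\alpha\in P$, put
$$\mm_\alpha(X,\mu)=\max\Big\{\frac1{\ell_\alpha(X)},\ d_\alpha(X,\mu),\ \sup_{\alpha\subset\partial Y}d_Y(X,\mu)\Big\},$$
where $Y$ ranges over the domains with a boundary component isotopic to $\alpha$. This quantity depends only on the component of $X$ containing $\alpha$.

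In the next two theorems, $S$ is a component of $\Sigma$, the sequence $\{\rho_n\}$ converges to $\rho$ in $AH(S)$, and the top invariant of $\rho_n$ is a point $X_n\in\Teich(S)$.

\begin{theorem}[{Brock--Bromberg--Canary--Lecuire \cite[Theorems 1.1 and 1.2]{BBCL}}]\label{parabolics}
Let $\alpha$ be a curve of $P$ in $S$.
\begin{enumerate}
\item If $\alpha$ is a parabolic curve of the top invariant of $\rho$, then $\mm_\alpha(X_n,\mu)\to\infty$.
\item If $\mm_\alpha(X_n,\mu)\to\infty$, then $\rho(\alpha)$ is parabolic.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark.} In \cite{BBCL} these conclusions are drawn for sequences whose ending invariants ``bound projections'', and every convergent sequence is shown to have such a subsequence. Applying this to all subsequences gives the form above. No assumption on the geometric limit is needed, since for a wrapped parabolic both the top and the bottom coefficients diverge. Note that (2) does not say on which side the cusp appears.

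\begin{theorem}[{Brock--Bromberg--Canary--Minsky \cite[Theorem 1.1]{ends}}]\label{laminations}
Let $W\subseteq S$ be a domain and let $\lambda\in\EL(W)$. Then $\lambda$ belongs to the top invariant of $\rho$ if and only if $\pi_W(X_n)\to\lambda$.
\end{theorem}

\section{Sequences aimed at a quasiconformally rigid point}

In this section we record what convergence to a quasiconformally rigid point implies about the conformal boundaries, and we show that this information leaves only countably many possible limits.

From now on, $\tau\in AH_0(M)$ is quasiconformally rigid, $p=p_\tau$, and $\WW$ is the set of components of $\Sigma-p$ other than pairs of pants. By rigidity, each $W\in\WW$ carries an ending lamination $\lambda_W$ of $\tau$. Either $p$ or $\WW$ may be empty. We choose the pants decomposition $P$ to contain $p$, and for $\alpha\in p$ we set
$$m_\alpha(X)=\max\Big\{\frac1{\ell_\alpha(X)},\ |t_\alpha(X)|,\ \sup_{\alpha\subset\partial Y}d_Y(X,P)\Big\}.$$
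By \eqref{intersection} and \eqref{annulus}, this differs from $\mm_\alpha(X,\mu)$ by a bounded amount.

A sequence $\{X_n\}$ in $\Teich(\Sigma)$ is \emph{aimed at} $\tau$ if
$$m_\alpha(X_n)\to\infty\ \text{ for all }\alpha\in p
\qquad\text{and}\qquad
\pi_W(X_n)\to\lambda_W\ \text{ for all }W\in\WW.$$
A sequence of paths $\{I_n\}$ in $\Teich(\Sigma)$ is \emph{aimed at} $\tau$ if every sequence of points $Z_n\in I_n$ is.

\begin{proposition}\label{countable}
\leavevmode
\begin{enumerate}
\item If $Q(X_n)\to\tau$, then $\{X_n\}$ is aimed at $\tau$.
\item Let $\ZZ$ be the set of points of $AH_0(M)$ of the form $\lim Q(X_n)$, with $\{X_n\}$ aimed at $\tau$. Then $\ZZ$ is countable.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), restrict the representations to each component of $\Sigma$ and apply Theorems \ref{parabolics}(1) and \ref{laminations}.

For (2), let $\rho\in\ZZ$. By Theorem \ref{laminations}, each $W\in\WW$ is a component of $\Sigma-p_\rho$, with ending lamination $\lambda_W$. By Theorem \ref{parabolics}(2), each curve of $p$ is parabolic for $\rho$. As the curves of $p$ represent the rank one cusps of $N_\tau$, they generate pairwise non-conjugate maximal abelian subgroups of $\pi_1(M)$. They therefore give distinct rank one cusps of $N_\rho$, and $p_\rho$ has at least as many components as $p$.

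Choose a pants decomposition of each $W\in\WW$, and let $q$ be the union of their non-peripheral curves. Then $p\sqcup q$ is a pants decomposition of $\Sigma$. The multicurve $p_\rho\sqcup q$ has at least as many components, so it is also a pants decomposition. Hence every component of $\Sigma-p_\rho$ not in $\WW$ is a pair of pants. It follows that $p_\rho$ determines $\nu(\rho)$, and so determines $\rho$ by Theorem \ref{ELT}. There are countably many multicurves on $\Sigma$.
\end{proof}

\section{Paths in Teichm\"uller space}

This section concerns hyperbolic surfaces only. Its goal is the following proposition.

\begin{proposition}\label{paths}
If $\{X_n\}$ and $\{X'_n\}$ are aimed at $\tau$, then there are paths $I_n$ from $X_n$ to $X'_n$ such that $\{I_n\}$ is aimed at $\tau$.
\end{proposition}

We will twist about $p$, then pinch $p$, and finally move within the complement of $p$. Unless otherwise stated, ``bounded'' means bounded by a constant depending only on $\Sigma$. We begin with two ways of locating $\pi_Y(X)$.

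\begin{lemma}\label{locate}
Let $X\in\Teich(\Sigma)$ and let $Y$ be a domain.
\begin{enumerate}
\item If $a$ is an essential simple arc in $Y$ or a vertex of $\CC(Y)$, and $a$ has length at most $L$ in $X$, then $d_Y(a,X)$ is bounded in terms of $L$ and $\Sigma$.
\item Let $\alpha$ and $\beta$ be disjoint curves such that $\alpha\subset\partial Y$ and $\beta$ cuts $Y$. If $i(\beta,\Gamma_X)\le i(\alpha,\Gamma_X)$, then $d_Y(\beta,X)$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may take $a$ to be geodesic. The curves of $\Gamma_X$ have disjoint collars of a width $w>0$ depending only on $L_0$, and $a$ must leave the collars between consecutive crossings of $\Gamma_X$. So there are at most $1+L/w$ crossings, and \eqref{intersection} applies.

(2) Let $k=i(\alpha,\Gamma_X)$. If $k=0$, then $\beta$ is a component of $\Gamma_X$ and we are done. Otherwise, each of the $k$ points of $\alpha\cap\Gamma_X$ is an endpoint of an arc of $\Gamma_X\cap Y$, so there are at least $k/2$ such arcs. Together they cross $\beta$ at most $k$ times, so one of them crosses $\beta$ at most twice. Again \eqref{intersection} applies.
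\end{proof}

The next lemma is the main step. It converts a large value of $m_\alpha$, whatever its cause, into a large twist coordinate, for all $\alpha\in p$ at once.

\begin{lemma}\label{twist}
There is a constant $C=C(\Sigma)$ with the following property. Given $X\in\Teich(\Sigma)$ and $N>0$, there is a path from $X$ to a point where $|t_\alpha|\ge N$ for all $\alpha\in p$, every point $Z$ of which satisfies
$$m_\alpha(Z)\ge\min\{N,\ m_\alpha(X)-C\}\qquad\text{and}\qquad d_W(Z,X)\le C$$
for all $\alpha\in p$ and $W\in\WW$.
\end{lemma}

\begin{proof}
Number the curves of $p$ so that
$$i(\alpha_1,\Gamma_X)\le i(\alpha_2,\Gamma_X)\le\dots\le i(\alpha_k,\Gamma_X).$$
For $j=1,\dots,k$ in turn, twist about $\alpha_j$ through $N$ full turns, in a direction which increases $|t_{\alpha_j}|$. Let $Z$ be a point of the resulting path.

Suppose that a domain $Y$ is not cut by any of the curves about which we have twisted on the way to $Z$. Then $Y$ has the same hyperbolic metric in $Z$ as in $X$. A component of $\Gamma_X\cap Y$ has length at most $L_0$ in both, so $d_Y(Z,X)$ is bounded by Lemma \ref{locate}(1). This applies in particular to every $W\in\WW$.

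Now fix $j$. If the twist about $\alpha_j$ has been completed at $Z$, then $m_{\alpha_j}(Z)\ge|t_{\alpha_j}(Z)|\ge N$. If not, then $Z$ is obtained from $X$ by twisting about $\alpha_1,\dots,\alpha_j$ only. Since $\ell_{\alpha_j}$ is unchanged and $|t_{\alpha_j}|$ has not decreased, it suffices to show that
\begin{equation}\label{persist}
d_Y(Z,P)\ge d_Y(X,P)-C
\end{equation}
for every domain $Y$ with $\alpha_j\subset\partial Y$. If none of $\alpha_1,\dots,\alpha_j$ cuts $Y$, this follows from the previous paragraph. If one of them, say $\alpha_i$, cuts $Y$, then our ordering and Lemma \ref{locate}(2) show that $d_Y(X,\alpha_i)$ is bounded. As $\alpha_i\in P$, the distance $d_Y(X,P)$ is also bounded, and for suitable $C$ the right side of \eqref{persist} is negative.
\end{proof}

Once the twist coordinates are large, the only projections that need to be preserved are those to the domains in $\WW$. This makes it easy to pinch $p$.

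\begin{lemma}\label{pinch}
Given $X\in\Teich(\Sigma)$ and $\epsilon>0$, there is a path starting at $X$ along which $t_\alpha$ is constant for each $\alpha\in p$ and $d_W(\cdot,X)$ is bounded for each $W\in\WW$. At its endpoint every curve of $p$ has length at most $\epsilon$, and for each $W\in\WW$ some vertex of $\CC(W)$ has length at most $1$.
\end{lemma}

\begin{proof}
For each $W\in\WW$, choose a component $a_W$ of $\Gamma_X\cap W$. It has length at most $L_0$. Extend $p$ to a pants decomposition $P'$ which contains $a_W$ if $a_W$ is closed, and contains the cuffs of the pair of pants spanned by $a_W$ if $a_W$ is an arc. We deform $X$ in two stages, using Fenchel--Nielsen coordinates for $P'$. First decrease to $1$ those lengths of curves of $P'-p$ which exceed $1$. Then decrease to $\epsilon$ those lengths of curves of $p$ which exceed $\epsilon$. Throughout, twist continuously about $p$ so as to hold the original coordinates $t_\alpha$, $\alpha\in p$, constant. This correction affects neither the lengths of the curves of $P'$ nor the metrics on the domains $W$.

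During the first stage, the shortest representative of $a_W$ does not get longer. This is clear if $a_W$ is closed. For arcs, consider a pair of pants with cuff lengths $l_1,l_2,l_3$, and write $c_i=\cosh(l_i/2)$ and $s_i=\sinh(l_i/2)$. Let $h$ be the length of the shortest arc from the first cuff to the second, and $h'$ that of the shortest essential arc from the first cuff to itself. The formulas for right-angled hexagons and pentagons \cite[Chapter 2]{Bus} give
$$\cosh h=\frac{c_3+c_1c_2}{s_1s_2},\qquad
\sinh^2\frac{h'}2=\frac{c_2^2+c_3^2+2c_1c_2c_3}{s_1^2}.$$
So the length of either arc is an increasing function of the lengths of the cuffs on which it does not end. The cuffs on which $a_W$ ends belong to $p$, and their lengths are fixed during the first stage.

Thus $a_W$ has length at most $L_0$ throughout the first stage. Throughout the second, a fixed curve of $P'-p$ in $W$ has length at most $1$. By Lemma \ref{locate}(1), $\pi_W$ moves a bounded distance in each stage.
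\end{proof}

It remains to connect two surfaces on which $p$ is short. This step plays the role of \cite[Lemma 5.11]{BBCM}.

\begin{proof}[Proof of Proposition \ref{paths}]
Starting at $X_n$, follow the path of Lemma \ref{twist} with $N=n$, and then that of Lemma \ref{pinch} with $\epsilon=1/n$. Along the way $m_\alpha\ge\min\{n,m_\alpha(X_n)-C\}$, and $\pi_W$ stays a bounded distance from $\pi_W(X_n)$. So these paths are aimed at $\tau$. Do the same for $X_n'$. We may therefore assume that the curves of $p$ have length at most $1/n$ in both $X_n$ and $X'_n$, and that each $\CC(W)$, $W\in\WW$, has vertices $\gamma_{n,W}$ and $\gamma'_{n,W}$ of length at most $1$ in $X_n$ and $X_n'$ respectively. By Lemma \ref{locate}(1), both sequences of vertices converge to $\lambda_W$. Let $g_{n,W}$ be a geodesic in $\CC(W)$ joining $\gamma_{n,W}$ to $\gamma'_{n,W}$. Since $\CC(W)$ is hyperbolic, any sequence of points $z_n\in g_{n,W}$ also converges to $\lambda_W$.

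There is a constant $L_1\ge1$, independent of $n$, such that any two adjacent vertices of $\CC(W)$ have length at most $L_1$ in some hyperbolic structure on $W$ with all boundary lengths equal to $1/n$. For disjoint curves this is clear. If $W$ is a one-holed torus or a four-holed sphere, it holds because the homeomorphisms of $W$ act transitively on edges, and the lengths of two fixed curves remain bounded as the boundary lengths tend to zero with the other Fenchel--Nielsen coordinates fixed.

For a tuple $\gamma=(\gamma_W)_{W\in\WW}$ of vertices $\gamma_W\in\CC(W)$, let $T_n(\gamma)$ be the set of $Z\in\Teich(\Sigma)$ such that
$$\ell_\alpha(Z)\le 1/n\ \text{ for all }\alpha\in p
\qquad\text{and}\qquad
\ell_{\gamma_W}(Z)\le L_1\ \text{ for all }W\in\WW.$$
This set is a product of intervals in suitable Fenchel--Nielsen coordinates, so it is path connected. If two tuples have equal or adjacent entries for each $W$, then the corresponding sets intersect, as we see by gluing along $p$ the structures of the previous paragraph and suitable pairs of pants. Hence the union of the sets $T_n(\gamma)$, over all tuples with $\gamma_W\in g_{n,W}$, is path connected. It contains $X_n$ and $X'_n$, and we let $I_n$ be a path in it joining them.

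If $Z_n\in I_n$, then $m_\alpha(Z_n)\ge n$ for all $\alpha\in p$. By Lemma \ref{locate}(1), $\pi_W(Z_n)$ lies a bounded distance from $g_{n,W}$, so it converges to $\lambda_W$. Thus $\{I_n\}$ is aimed at $\tau$.
\end{proof}

\section{Proofs of main results}

We now use the countability of $\ZZ$ to show that the paths of the previous section stay close to $\tau$. Both theorems follow quickly.

\begin{proposition}\label{join}
Every open neighborhood $V$ of $\tau$ contains an open neighborhood $V'$ of $\tau$ such that $V'\cap B$ lies in a single path component of $V\cap B$.
\end{proposition}

\begin{proof}
Fix a metric $d$ on $AH(M)$. By local compactness and Theorem \ref{nobump}, the closed ball of radius $r$ about $\tau$ is compact and contained in $V\cap AH_0(M)$ for all small $r>0$. By Proposition \ref{countable}(2), we can choose such an $r$ so that no point of $\ZZ$ is at distance exactly $r$ from $\tau$.

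If the proposition fails, there are sequences $\{Q(X_n)\}$ and $\{Q(X'_n)\}$ converging to $\tau$ such that no path in $V\cap B$ joins $Q(X_n)$ to $Q(X'_n)$. By Propositions \ref{countable}(1) and \ref{paths}, there are paths $I_n$ from $X_n$ to $X'_n$ which are aimed at $\tau$. Each $Q(I_n)$ must leave $V$, so for large $n$ there is a point $Z_n\in I_n$ with $d(Q(Z_n),\tau)=r$. A subsequence of $\{Q(Z_n)\}$ converges to some $\rho\in AH_0(M)$ with $d(\rho,\tau)=r$. Since $\{Z_n\}$ is aimed at $\tau$, we have $\rho\in\ZZ$, contrary to the choice of $r$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{noselfbump}]
As in Section 2, we may assume that $\Sigma\ne\emptyset$ and $\tau\in AH_0(M)$. Let $V$ be an open neighborhood of $\tau$, which by Theorem \ref{nobump} we may take to lie in $AH_0(M)$. Let $V'$ be given by Proposition \ref{join}, and let $D$ be the path component of $V\cap B$ containing $V'\cap B$. Since $B$ is a manifold and is open in $AH(M)$, the set $D$ is open. Therefore $U=V'\cup D$ is an open neighborhood of $\tau$ contained in $V$, and
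$$U\cap\inte(AH(M))=U\cap B=D$$
is connected. This proves Theorem \ref{noselfbump}. By Theorem \ref{density}, $D$ is dense in $U$, so $U$ is connected as well. This proves Theorem \ref{main}.
\end{proof}

\end{document}
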